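# Minimum rent dissipation in all-pay auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider all-pay auctions with identical bidders and ask how little the bidders can spend when their information may be correlated in an arbitrary way. There are $n$ bidders and $m\le n/2$ identical prizes, whose common value lies in $[0,1]$ and has a given mean. We find the exact minimum of expected total effort over all value distributions, information structures and equilibria, and we construct an equilibrium that attains it. For prizes of known value, this determines how much of the rent a correlated equilibrium can dissipate. With one prize, every Nash equilibrium dissipates all of it, whereas the minimum over correlated equilibria is about $0.789$ for three bidders and tends to $e-2$ as the number of bidders grows. We also find the limit of minimum effort per prize in large contests for every fixed value distribution.

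## 1 Introduction

Lobbying, patent races and competitions for promotion are often modeled as all-pay auctions, in which everyone pays a bid and the highest bids win. The best-known prediction of the model is that identical contestants compete away the entire value of the prizes. This prediction assumes that they randomize independently. But contestants talk to each other and to intermediaries, and they observe related signals. Pavlov (2023) showed that this matters. With three or more identical bidders, private and non-binding recommendations can leave the bidders with positive rents, even without side payments or repeated play. How large these rents can be has, to our knowledge, remained open. In this paper, we answer that question.

We study a more general problem in which the common value of the prizes may be uncertain. We fix only its range and its mean, and we allow any information structure, any equilibrium and any tie-breaking rule. A known value is the special case in which the mean is at the top of the range. The equilibrium outcomes are then exactly the correlated equilibria.

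We have two main results. First, we derive a lower bound on expected total effort from a single linear differential equation. Second, we construct an equilibrium that attains this bound, for every number of bidders and every mean. Together they identify all possible levels of effort. For a single prize of known value, the bidders can keep about 21% of the rent when there are three of them, and a share approaching $3-e\approx 28\%$ when there are many. With many prizes and still more bidders, the share approaches one half.

The literature on rent dissipation has mostly studied Nash equilibria. Full dissipation by identical bidders is established by Hillman and Samet (1987) and Baye et al. (1996) for one prize, and by Barut and Kovenock (1998) for several. The closest work to ours is Pavlov (2023). Besides the examples mentioned above, he proves that with two bidders and no reserve price all correlated equilibria are payoff equivalent to the Nash equilibrium. We take from him the idea of a mediator who keeps most bidders out of the contest. We add the exact limit to what such a mediator can achieve and an equilibrium that reaches it. The situation is different in first-price auctions, where correlation alone cannot push revenue below the second-highest value (Feldman et al. 2016; see also Lopomo et al. 2011).

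The paper also belongs to the literature on predictions that hold across information structures (Bergemann and Morris 2016). Bergemann et al. (2017) find the minimum revenue of the first-price auction, and Bergemann et al. (2019) use it to rank auction formats. We follow their method of deriving a bound from a family of deviations and then building an equilibrium in which those deviations break even. For the first-price auction, upward deviations suffice. Our bound also needs downward deviations, because the bids that stop a winner from shading are themselves costly.

A third literature solves all-pay auctions under particular information structures (Krishna and Morgan 1997; Einy et al. 2017; Chi et al. 2019) or studies disclosure to the bidders (Chen 2019). Our lower bound applies to all such environments in which values are common and bounded.

Section 2 sets up the model. Section 3 treats prizes of uncertain value, and Section 4 specializes to prizes of known value. Section 5 discusses first-price auctions and fixed value distributions, and Section 6 concludes. The proofs are in the appendix.

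## 2 Model

There are $n\ge2$ risk-neutral bidders and $m$ identical prizes, where $1\le m\le n/2$. We write $\ell=n-m$ for the number of losers and $\theta=m/\ell$. Each bidder can win at most one prize. A prize has a common value $v\in[0,1]$, which is random with mean $p\in(0,1]$.

The bidders simultaneously choose bids, or efforts, $\mathbf b=(b_1,\dots,b_n)\in\mathbb R_+^n$. Let $\tau_i$ be the $m$-th highest bid among the rivals of bidder $i$. She wins a prize with probability $P_i(\mathbf b)$, which is $1$ if $b_i>\tau_i$ and $0$ if $b_i<\tau_i$. Ties are resolved by any measurable rule with $\sum_iP_i=m$. Her payoff is $vP_i(\mathbf b)-b_i$.

An *equilibrium* is a joint distribution of $(v,\mathbf b)$, with finite expected bids, such that

$$
\mathbb E\big[vP_i(\mathbf b)-b_i\big]\ \ge\ \mathbb E\big[vP_i(\delta(b_i),\mathbf b_{-i})-\delta(b_i)\big] \tag{1}
$$

for every $i$ and every measurable $\delta:\mathbb R_+\to\mathbb R_+$. This is a Bayes correlated equilibrium. Every Bayes–Nash outcome, under any information structure, satisfies (1), since a bidder can apply $\delta$ to the bid she intended to make. Conversely, a distribution satisfying (1) is a Bayes–Nash outcome when each bidder's signal is a recommended bid. If $p=1$, then $v=1$ almost surely and (1) defines a correlated equilibrium (Aumann 1974).

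Expected total effort is $R=\mathbb E\sum_ib_i$. Deviating to zero shows that $R\le mp$. Equality holds if $v$ is announced and the bidders play the symmetric Nash equilibrium, in which they mix so that $\tau_i$ is uniform on $[0,v]$. We are interested in the other extreme,

$$
R_{n,m}(p)=\inf\{R:\ \text{the distribution is an equilibrium and }\mathbb E v=p\}.
$$

## 3 Prizes of uncertain value

In this section, we solve this problem. For $t\ge0$, let $A(t)=m+nt$ and $B(t)=\ell+mnt$. Define $D$ and $\varphi$ by

$$
D'=\frac{m(\ell-D)}{A}+\frac{m\ell(1-D)}{B},\qquad D(0)=0,\qquad \varphi=\frac{\ell(1-D)}{B}. \tag{2}
$$

If $n\ge3$, then $D'\ge m(\ell-1)/A>0$ whenever $D\le1$. So $D$ increases to $1$ at a finite time $t_1$ and stays above $1$ afterwards. If $n=2$, then $D=2t/(1+2t)$ and we set $t_1=\infty$. In both cases, $\varphi$ decreases strictly from $1$ to $0$ on $[0,t_1]$. We write $y_+=\max\{y,0\}$.

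We begin with the lower bound.

**Theorem 1.** *In every equilibrium with $\mathbb Ev=p$,*

$$
R\ \ge\ mn\int_0^\infty\big(\varphi(t)-(1-p)\big)_+\,dt. \tag{3}
$$

The proof pairs low bids with high bids. For a finite $T\in(0,t_1]$ and $t\in[0,T]$, let

$$
\sigma(t)=m\int_t^T\varphi(s)\,ds,\qquad \beta(t)=\sigma(t)+D(t),\qquad c=\sigma(0),\qquad \bar b=D(T)\le 1. \tag{4}
$$

Then $\sigma$ falls from $c$ to $0$ and $\beta$ rises from $c$ to $\bar b$. We give each bid a score $x$, defined by

$$
x(\sigma(t))=-mt,\qquad x(\beta(t))=\ell t,\qquad x(b)=\ell T\ \text{ for } b>\bar b. \tag{5}
$$

Consider a bidder who is told to bid $\sigma(t)$ or $\beta(t)$ and instead chooses a bid between the two, with a uniformly distributed score. Equation (2) is chosen so that a weighted sum of the resulting incentive constraints gives (3), by an inequality that holds separately at each bid profile.

The next result shows that the bound cannot be improved.

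**Theorem 2.** *There is an equilibrium with $v\in\{0,1\}$ and $\mathbb Ev=p$ in which (3) holds with equality. It treats the bidders symmetrically and works under every tie-breaking rule. Hence*

$$
R_{n,m}(p)=mn\int_0^\infty\big(\varphi(t)-(1-p)\big)_+\,dt,
$$

*and the possible levels of expected total effort form the interval $[R_{n,m}(p),\,mp]$.*

In this equilibrium, everyone bids zero when $v=0$. When $v=1$, a mediator picks $m$ winners at random and tells them to make the same bid. A bidder who is told to bid zero is indifferent among all bids up to $\bar b$.

The positive losing bids play two roles. High losing bids are recommended just often enough to keep the winners from bidding less. Low losing bids are cheap, and they take the place of zero bids in states where the prize could be won at little cost. This weakens the temptation of a bidder who is told to stay out. So low losing bids are recommended as often as their own recipients will accept. Against a winning bid $\beta(t)$, the boundary between the two kinds is $\sigma(t)$.

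## 4 Prizes of known value

In this section, we set $p=1$. By Theorem 2, the bidders' total payoff in a correlated equilibrium can be any number between $0$ and $m-R_{n,m}(1)$, and no other. For $n=2$, the formula gives $R_{2,1}(1)=1$, in agreement with Pavlov (2023). The next result covers the remaining cases.

**Theorem 3.** *Suppose $n\ge3$.*

- *Correlation can always save part of the rent: $R_{n,m}(1)<m$.*
- *With one prize, the minimum effort over correlated equilibria is*

$$
R_{n,1}(1)=\frac{n-2}{1-r^n}-(n-1)-\frac{n}{n-2},
$$

*where $r_0=(n-1)^{-1/n}$ and $r$ is the unique solution in $(r_0,1)$ of*

$$
\frac{r}{1-r^n}+(n-1)\int_{r_0}^{r}\frac{ds}{1-s^n}=\frac{2(n-1)^2r_0}{(n-2)^2}. \tag{6}
$$

The formula is obtained by integrating (2). Its values, rounded to three decimals, are as follows.

| $n$ | 2 | 3 | 4 | 10 | $\infty$ |
|---|---|---|---|---|---|
| $R_{n,1}(1)$ | 1 | 0.789 | 0.762 | 0.732 | 0.718 |

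One might expect competition from many bidders to eliminate the rent. It does not, as the following lemma shows. We state it for every $p$.

**Lemma 1.** *For fixed $m$ and $p$,*

$$
\lim_{n\to\infty}\frac{R_{n,m}(p)}{m}=\int_0^p(p-s)e^{s/m}\,ds=m^2\big(e^{p/m}-1\big)-mp .
$$

*In particular, $R_{n,1}(1)\to e-2$.*

For $p=1$, the limit decreases to $1/2$ as $m$ grows. A single losing bid disciplines all $m$ winners at once, so its cost per prize vanishes.

## 5 Discussion

In this section, we compare the all-pay auction with the first-price auction, and then we consider what happens when the whole value distribution is given.

### 5.1 First-price auctions

Let $m=1$. For a common value with quantile function $v(\cdot)$, the minimum revenue formula of Bergemann et al. (2017) for the first-price auction is

$$
\int_0^1y^{-(n-1)/n}\int_0^yv(s)\,d\big(s^{(n-1)/n}\big)\,dy .
$$

For $v\in\{0,1\}$ with mean $p$, it evaluates to

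$$
G_n(p)=1+(n-1)(1-p)-n(1-p)^{(n-1)/n}.
$$

**Lemma 2.** *For all $p\in(0,1]$, $R_{2,1}(p)=G_2(p)=(1-\sqrt{1-p})^2$, and $R_{n,1}(p)<G_n(p)$ for $n\ge3$.*

Thus the two guarantees agree with two bidders, and the all-pay auction has the strictly lower guarantee with three or more.

### 5.2 Fixed value distributions

Theorem 2 fixes the mean of $v$, and the worst distribution turns out to be supported on $\{0,1\}$. Suppose instead that $v$ has a given distribution $H$ on $[0,1]$, and let $R_{n,m}(H)$ be the infimum of equilibrium effort. We do not have an exact formula for finite $n$ and general $H$, but we can solve the problem for large contests.

**Theorem 4.** *Let $M=\frac12\mathbb E\min\{v,v'\}$, where $v$ and $v'$ are independent draws from $H$. Then*

$$
\frac{R_{n,m}(H)}{m}\ge\Big(1-\frac mn\Big)M
\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{R_{n,m}(H)}{m}\le e^{1/m}M .
$$

*Hence minimum effort per prize tends to $M$ when first $n$ and then $m$ go to infinity.*

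The lower bound uses the uniform upward deviations of Bergemann et al. (2017). The upper bound uses a simpler version of the equilibrium in Theorem 2, with at most one positive losing bid.

## 6 Conclusion

We have determined the least effort that identical bidders can exert in an all-pay auction when only the range and the mean of the common value are known. For prizes of known value, this gives the full range of rent dissipation in correlated equilibrium. Dissipation is necessarily complete only with two bidders. With one prize and many bidders, it can be as low as $e-2$.

Our construction requires that at most half of the bidders win. Contests with more winners than losers, bidders with different values, and exact formulas for a general value distribution in small contests remain open.

## A Proofs for Section 3 (Prizes of uncertain value)

By (2) and (4),

$$
\sigma'=-\frac{m\ell(1-D)}{B},\qquad \beta'=\frac{m(\ell-D)}{A},\qquad \beta-\sigma=D. \tag{7}
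$$

So $x$ is continuous, is strictly increasing on $[0,\bar b]$, and satisfies $x\ge -mT$.

### Proof of Theorem 1

Fix a finite $T\in(0,t_1]$.

*Step 1: The deviations.* Let $dx$ be the atomless measure with distribution function $x$. It gives mass $nt$ to the interval $I_t=(\sigma(t),\beta(t))$. Define

$$
\nu_{\sigma(t)}=\theta\,dx|_{I_t},\qquad \nu_{\beta(t)}=\tfrac1m\,dx|_{I_t},\qquad \nu_b=\nu_{\bar b}\ \text{ for }b>\bar b .
$$

Each of these measures has mass at most $nT$. Let a bidder who is told $b$ switch to a bid drawn from the subprobability measure $\nu_b/(nT)$, and obey with the remaining probability. This is a mixture of the deviations in (1). Multiplying its incentive constraint by $nT$ and summing over bidders gives

$$
R\ \ge\ \mathbb E\Big[v\,\Gamma(\mathbf b)+\sum_i\lambda(b_i)\Big], \tag{8}
$$

where

$$
\Gamma(\mathbf b)=\sum_i\int\big[P_i(s,\mathbf b_{-i})-P_i(\mathbf b)\big]\,\nu_{b_i}(ds),\qquad
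\lambda(b)=b+\int(b-s)\,\nu_b(ds).
$$

*Step 2: $\lambda(b)\ge c+x(b)$, with equality on $[0,\bar b]$.* Let $J(t)=\int_{I_t}s\,dx(s)$, so that $J'=\ell\beta+m\sigma$. We have

$$
\lambda(\beta)=\beta+\frac{nt\beta-J}{m},\qquad \lambda(\sigma)=\sigma+\theta\,(nt\sigma-J).
$$

Using (7),

$$
\frac{d}{dt}\lambda(\beta)=\frac{A\beta'}{m}+D=\ell,\qquad
\frac{d}{dt}\lambda(\sigma)=\frac{B\sigma'}{\ell}-mD=-m .
$$

Both functions equal $c$ at $t=0$, which proves the equality. Above $\bar b$, the function $\lambda$ is increasing and $x$ is constant.

*Step 3: A pointwise inequality.* Relabel the bidders so that $b_1\ge\dots\ge b_n$, and write $x_i=x(b_i)$. We claim that

$$
\Gamma(\mathbf b)+\sum_ix_i\ \ge\ \sum_{j=m+2}^n(x_j+\theta x_m)_+\ \ge\ 0, \tag{9}
$$

and that the first inequality is an equality if $b_1=\dots=b_m$.

The measures $\nu_b$ are atomless, so ties created by a deviation do not affect $\Gamma$. Ties in $\mathbf b$ do not affect it either, because tied bidders have the same measure and share a fixed number of prizes. We may therefore take bidders $1,\dots,m$ to be the winners.

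A loser $j>m$ gains a prize exactly when she deviates above $b_m$. If $x_j\le0$, her deviations have scores in $(x_j,-x_j/\theta)$ and density $\theta$ in the score. Her term in $\Gamma$ is then $(-x_j-\theta x_m)_+$. If $x_j>0$, she only deviates downward, and the same expression correctly gives zero. Adding $x_j$ to her term, we obtain

$$
-\theta x_m+(x_j+\theta x_m)_+. \tag{10}
$$

A winner $i\le m$ loses her prize exactly when she deviates below $b_{m+1}$. If $x_i\ge0$, her deviations have scores in $(-\theta x_i,x_i)$ and density $1/m$ in the score. Her term in $\Gamma$ is then $-(x_{m+1}+\theta x_i)_+/m$. If $x_i<0$, she only deviates upward, and the same expression correctly gives zero. Adding $x_i$ to her term, we obtain

$$
x_i-\frac{(x_{m+1}+\theta x_i)_+}{m}\ \ge\ x_m-\frac{(x_{m+1}+\theta x_m)_+}{m}. \tag{11}
$$

The inequality holds because $\theta/m=1/\ell\le1$, so the left side is nondecreasing in $x_i$. Summing (10) over the $\ell$ losers and (11) over the $m$ winners proves the claim.

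*Step 4: The bound.* By Steps 2 and 3, and since $0\le v\le1$,

$$
v\Gamma+\sum_i\lambda(b_i)\ \ge\ nc+v\Big(\Gamma+\sum_ix_i\Big)+(1-v)\sum_ix_i\ \ge\ nc-(1-v)\,mnT. \tag{12}
$$

Together with (8), this gives

$$
R\ge nc-(1-p)\,mnT=mn\int_0^T\big(\varphi(t)-(1-p)\big)\,dt .
$$

Choose $T$ with $\varphi(T)=1-p$. If $n=2$ and $p=1$, let $T\to\infty$ instead. ∎

### Proof of Theorem 2

If $n=2$ and $p=1$, the bound equals $1$ and the Nash equilibrium attains it. Otherwise, fix the finite $T\in(0,t_1]$ with $\varphi(T)=1-p$.

*Step 1: The density of bids.* Let $z=n\ell/B(T)$. Let $S(t)$ be the multiple of $A^{-\ell/n}B^{-m/n}$ that satisfies $S(T)=\theta z$. Differentiation gives

$$
S'=-S\Big(\frac{\ell}{A}+\frac{m^2}{B}\Big),\qquad (ntS)'=m\ell S\Big(\frac1A+\frac1B\Big). \tag{13}
$$

Define $g$ on $(0,\bar b)$ by

$$
g(\sigma(t))=\frac{S}{1-D},\qquad g(\beta(t))=\frac{\ell S}{\ell-D},\qquad 0\le t<T .
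$$

The two definitions agree at $t=0$. In the equilibrium, $z$ will be the expected number of zero bids and $g$ the density of the expected number of positive bids.

The function $g$ is nonincreasing. Indeed, $m\le\ell$ and $\ell(1-D)\le\ell-D$, so (2) and (13) give

$$
\frac{d}{dt}\log g(\beta)=\frac{m-\ell}{A}+\frac mB\Big[\frac{\ell(1-D)}{\ell-D}-m\Big]\le0, \tag{14}
$$

$$
\frac{d}{dt}\log g(\sigma)=\frac1A\Big[\frac{m(\ell-D)}{1-D}-\ell\Big]+\frac{m(\ell-m)}{B}\ge0 .
$$

By (7), the two tails of $g$ are

$$
G_-(t):=\int_0^{\sigma(t)}g=\int_t^T\frac{m\ell S}{B},\qquad
G_+(t):=\int_{\beta(t)}^{\bar b}g=\int_t^T\frac{m\ell S}{A}.
$$

The two identities in (13) therefore yield

$$
S=\theta(z+G_-)+\frac{G_+}{m},\qquad z+\int_0^{\bar b}g=z+nT\theta z=n. \tag{15}
$$

The choice of $T$ gives

$$
z(1-\bar b)=n\varphi(T)=n(1-p). \tag{16}
$$

*Step 2: Winning and losing bids.* For $0<b<w<\bar b$, define

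$$
f(w,b)=\begin{cases}g(b)&\text{if }x(b)+\theta x(w)\le0,\\ g(w)/m&\text{otherwise.}\end{cases}
$$

Since $g$ is nonincreasing,

$$
g(w)/m\le f(w,b)\le g(b). \tag{17}
$$

Let

$$
F(w)=\int_0^wf(w,b)\,db,\qquad L(b)=\int_b^{\bar b}f(w,b)\,dw,\qquad h(w)=\frac{z+F(w)}{\ell}.
$$

At $b=\sigma(t)$, we have $F(b)=G_-$ and $L(b)=Dg(b)+G_+/m$. By (15), $mh(b)+L(b)=S+Dg(b)=g(b)$.

At $b=\beta(t)$, we have $F(b)=G_-+Dg(b)/m$ and $L(b)=G_+/m$. By (15), $mh(b)+L(b)=S+Dg(b)/\ell=g(b)$.

Also, (17) and $\bar b\le1$ imply $L(b)\le(1-b)g(b)$. Hence

$$
mh+L=g\qquad\text{and}\qquad mh(b)\ge b\,g(b). \tag{18}
$$

Finally, integrate $\ell h=z+F$ and $mh=g-L$ and add the results. Since $\int F=\int L$, equations (15) and (16) give $n\int h=z\bar b+n-z=np$. Thus $h$ has total mass $p$.

*Step 3: The distribution.* With probability $1-p$, let $v=0$ and let all bids be zero. Otherwise, let $v=1$, draw $w$ with density $h/p$, and let $m$ bidders bid $w$.

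We choose the losing bids by systematic sampling (Madow 1949). Let $\mu_w$ be the measure on $[0,w)$ with an atom of size $z$ at zero and density $f(w,\cdot)$ on $(0,w)$. Its total mass is $\ell h(w)$. Put

$$
\xi_w(y)=\inf\{s\ge0:\mu_w((s,w))\le y\}.
$$

Draw $U$ uniformly from $(0,1)$, and let the losing bids be $\xi_w\big((U+j-1)h(w)\big)$ for $j=1,\dots,\ell$. All of them are below $w$. Assign the $n$ bids to the bidders by a uniformly random permutation.

We have $\xi_w(y)>s$ if and only if $\mu_w((s,w))>y$. Consequently, given $w$, the expected number of losing bids in a set $E$ is $\mu_w(E)/h(w)$, and

$$
h(w)\Pr(\text{highest losing bid}>s\mid w)=\min\Big\{h(w),\int_s^wf(w,b)\,db\Big\}. \tag{19}
$$

Summed over bidders, positive bids therefore have density $mh+L=g$. Zero bids have mass $n(1-p)+z\bar b=z$, by (16).

*Step 4: Incentives.* To bound the gain from a deviation, resolve any tie it creates in the deviator's favor. The resulting bound is the same for all bidders, so we may sum over them. Consider a switch from a recommendation $b$ to a bid $s$.

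If $s<b$, the density of the saving is $(b-s)g(b)$. A loser gains no prize. By (19), the density of the value that winners lose is

$$
m\min\Big\{h(b),\int_s^bf(b,b')\,db'\Big\}\ \ge\ (b-s)g(b),
$$

where the inequality follows from (17) and (18).

If $s>b>0$, the density of the extra cost is $(s-b)g(b)$. Only a loser can gain, and only when $w\le s$. By (17), the density of the gain is

$$
\int_b^{\min\{s,\bar b\}}f(w,b)\,dw\ \le\ (s-b)g(b).
$$

If $b=0$, the extra cost is $zs$ and the gain is $z\min\{s,\bar b\}$.

Setting $s=\delta(b)$ and integrating proves (1), whatever the tie-breaking rule.

*Step 5: Effort.* We check that (8) and (12) hold with equality.

Suppose $b$ is $\sigma(t)$ or $\beta(t)$, and $s\in I_t$. Then the relevant comparison in Step 4 is an equality, by the definition of $f$ and by (18). This includes $b=0=\sigma(T)$. As $\nu_b$ is atomless, ties play no role. So the deviations $\nu_b$ break even, and (8) is an equality.

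All bids lie in $[0,\bar b]$, so $\lambda=c+x$. When $v=0$, every score equals $-mT$, so (12) is an equality.

When $v=1$, the winners all bid $w$. A losing bid $b$ has $x(b)+\theta x(w)>0$ only if $w=\beta(t)$ and $b\in I_t$ for some $t$. The $\mu_w$-mass of $I_t$ is $D(t)g(w)/m\le wg(w)/m\le h(w)$. Hence only the highest losing bid, the one with $j=1$, can lie in $I_t$. Both inequalities in (9) are therefore equalities, and so is (12).

This shows that (3) holds with equality. A public lottery over equilibria is again an equilibrium. Mixing this one with the equilibrium that has $R=mp$ gives every intermediate level of effort. ∎

## B Proofs for Section 4 (Prizes of known value)

### Proof of Theorem 3

For $p=1$, the equilibrium of Theorem 2 has $\bar b=1$. By (18), the bidders' total payoff is

$$
m-R=\int_0^1\big(mh(b)-bg(b)\big)\,db=\int_0^1\!\!\int_b^1\big(g(b)-f(w,b)\big)\,dw\,db .
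$$

The integrand is nonnegative by (17). For $c<b<w$, it equals $g(b)-g(w)/m$. This is positive if $m\ge2$. It is also positive if $m=1$ and $n\ge3$, because (14) is then strict. This proves the first part.

Now let $m=1$ and $k=n-1$, so that $B-A=k-1$. Equation (2) gives

$$
(DA)'=2k-(k-1)\varphi .
$$

Integrating up to $t_1$, where $D=1$, we find $(k-1)\int_0^{t_1}\varphi=(k-1)t_1-1$. Hence

$$
R_{n,1}(1)=nt_1-\frac{n}{n-2}. \tag{20}
$$

To find $t_1$, substitute $r=(A/B)^{1/n}$. This increases from $r_0$ toward $1$ and satisfies $B=(k-1)/(1-r^n)$. The integrating factor of (2) is $A^{1/n}B^{k/n}=rB$, and $(rBD)'=krB(1/A+1/B)$. In terms of $r$, this reads

$$
\frac{d}{dr}\,\frac{rD}{1-r^n}=\frac{k(1+r^n)}{(1-r^n)^2}
=\frac{2k}{n}\,\frac{d}{dr}\,\frac{r}{1-r^n}+\frac{k(k-1)}{n}\,\frac1{1-r^n}.
$$

Integrating from $r_0$ and setting $D=1$ gives (6). The left side of (6) increases from $kr_0/(k-1)$ to infinity, so its solution is unique. Substituting $nt_1=B(t_1)-k$ into (20) completes the proof. ∎

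### Proof of Lemma 1

The function $\tilde D(u)=D(u/n)$ solves the linear equation

$$
\tilde D'=\frac{m(\ell-\tilde D)}{n(m+u)}+\frac{m\ell(1-\tilde D)}{n(\ell+mu)},\qquad \tilde D(0)=0 .
$$

As $n\to\infty$, its coefficients converge uniformly to those of $\tilde D'=m/(m+u)$. Thus $\varphi(u/n)\to1-m\log(1+u/m)$ uniformly on bounded intervals. This limit is eventually negative, so $nt_1$ stays bounded. Theorem 2 now gives

$$
\frac{R_{n,m}(p)}{m}\to\int_0^\infty\big(p-m\log(1+u/m)\big)_+\,du .
$$

The substitution $s=m\log(1+u/m)$ yields the stated formula. ∎

## C Proofs for Section 5 (Discussion)

### Proof of Lemma 2

Let $k=n-1$ and $\psi=(k/B)^n$. Direct integration gives $G_n(p)=n\int_0^\infty(\psi-(1-p))_+\,dt$. With $\omega=1/A+(k+n)/B$, equation (2) becomes

$$
\varphi'+\omega\varphi=-\frac{k(k-1)}{AB}.
$$

Since $\psi'=-n^2\psi/B$, it follows that

$$
(\psi-\varphi)'+\omega(\psi-\varphi)=\frac{(k-1)\big[k-\psi\,(k+n^2t)\big]}{AB},\qquad \psi(0)=\varphi(0).
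$$

If $n=2$, the right side vanishes and $\varphi=\psi$. If $n\ge3$, it is positive for $t>0$, because $(1+nt/k)^n>1+n^2t/k$. Then $\varphi<\psi$ for all $t>0$. Theorem 2 gives the result in both cases. ∎

### Proof of Theorem 4

Let $v(y)$ be the quantile function of $H$, and let $Q(y)=\int_0^yv$. Then $M=\int_0^1(1-y)v(y)\,dy=\int_0^1Q$.

*Lower bound.* Let $a$ be the $m$-th highest bid, and apply (1) with $\delta(b)=\max\{b,s\}$. This deviation costs each bidder at most $s$ and never lowers her probability of winning. On the event $a<s$, it wins for sure, so the gains in probability sum to $\ell$. Therefore

$$
ns\ \ge\ \ell\,\mathbb E\big[v\mathbf 1\{a<s\}\big]\ \ge\ \ell\,Q\big(\Pr(a<s)\big).
$$

The $y$-quantile of $a$ is thus at least $(\ell/n)Q(y)$. Hence $R\ge m\,\mathbb Ea\ge m(\ell/n)M$.

*Upper bound.* If $H$ is degenerate, the claim follows by rescaling Lemma 1 with $p=1$. Suppose it is not. Take $\ell\ge2$ and put $\kappa=\ell/(\ell-1)$. For $y$ with $v(y)>0$, define $g$ by the linear integral equation

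$$
g(y)=\frac{m}{\kappa v(y)}+\frac{\kappa}{m}\int_y^1g .
$$

Its solution is positive and nonincreasing. By Gronwall's inequality,

$$
g(y)\le\frac{m}{\kappa v(y)}\,e^{\kappa(1-y)/m}. \tag{21}
$$

Draw $y$ uniformly from $(0,1)$ and let the value be $v(y)$. If $v(y)=0$, everyone bids zero. Otherwise, $m$ random bidders bid $w=\kappa Q(y)$. With probability $\pi(y)=\kappa wg(y)/m$, one further random bidder bids uniformly on $(0,w)$. All other bids are zero.

We must check that $\pi\le1$ for large $n$. Choose $y_1<1$ with $v(y_1)>e^{1-y_1}\mathbb Ev$, which is possible because $H$ is nondegenerate. Then

$$
\frac{Q(y)}{v(y)}\,e^{1-y}\ \le\ \max\Big\{y_1e^{1-y_1},\ \frac{e^{1-y_1}\mathbb Ev}{v(y_1)}\Big\}<1 ,
$$

where the first term covers $y\le y_1$ and the second covers $y\ge y_1$. By (21), $\pi\le\kappa e^{\kappa-1}(Q/v)e^{1-y}$, which is below $1$ once $\kappa$ is close to $1$.

Now regard $g$ as a function of the bid $\kappa Q(y)$. The winning bid has density $1/(\kappa v)$, so the equation for $g$ says that positive bids have total density $g$. Weighted by the value, the winning bid has density $1/\kappa$. The value-weighted joint density of the winning bid $w$ and a positive losing bid is $g(w)/m$.

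We verify incentives as in Step 4 of the proof of Theorem 2. Lowering a bid from $b$ to $s$ saves $(b-s)g(b)$ and loses at least that much value. Raising a positive bid from $b$ to $s$ costs $(s-b)g(b)$ and gains at most $(s-b)g(b)/m$. At least $\ell-1$ bidders always bid zero, so raising zero bids to $s$ costs at least $(\ell-1)s$. It gains at most $\ell s/\kappa=(\ell-1)s$. The distribution is therefore an equilibrium.

By (21), its expected total effort is

$$
\int b\,g(b)\,db=\kappa^2\int Q(y)\,g(y)\,v(y)\,dy\ \le\ \kappa m\,e^{\kappa/m}M .
$$

Letting $n\to\infty$, so that $\kappa\to1$, completes the proof. ∎
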